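# Isolation and non-isolation of composition operators with equivalent counting functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the isolation of a composition operator $C_\varphi$ on the Hardy space $H^2$ is not determined by the size of the Nevanlinna counting function $N_\varphi$. There is a symbol $\psi$ such that $C_\psi$ lies on a non-trivial arc of composition operators, and, for every $\varepsilon>0$, a symbol $\varphi$ such that $N_\psi\le N_\varphi\le(1+\varepsilon)N_\psi$ and $C_\varphi$ is isolated, even for the essential norm. Thus the isolation problem of Shapiro and Sundberg admits no solution by a size condition on the counting function.

## 1. Introduction

Berkson [1] discovered that $C_\varphi$ is isolated among the composition operators on $H^2$ when $|\varphi|=1$ on a subset of positive measure of the circle. Shapiro and Sundberg [14] showed that $C_\varphi$ is not isolated when it is compact, or when $\log(1-|\varphi|)$ is integrable, and that sufficiently regular univalent symbols for which this integrability fails give isolated operators. They asked for a description of the isolated operators, of the components, and of the compact differences. The last problem has been solved in terms of pull-back measures and counting functions ([4], [2], [10]). For the components, see [11], [6] and [3].

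The three general tests just recalled depend only on the size of the norms $\|f\circ\varphi\|_2$, hence on the size of $N_\varphi$. Indeed, Berkson's condition reads $\inf_n\|\varphi^n\|_2>0$, the integrability condition reads $\sum_n\|\varphi^n\|_2^2/n<\infty$, and compactness reads $N_\varphi(w)=o(1-|w|)$ ([13]). It is natural to ask whether isolation itself is characterized by a condition of this kind.

In this paper, we prove that it is not, even if $N_\varphi$ is known up to a factor $1+\varepsilon$. This settles the question of size criteria. It does not provide a description of the isolated operators, which we leave open.

Our point of view on weights comes from the work of Lefèvre, Li, Queffélec and Rodríguez-Piazza [9] on weighted composition operators. They improve $C_\varphi$ by an analytic weight which is small where compactness fails, and they decide whether such a weight exists by theorems of Privalov and Szegő. In the other direction, they assemble a non-vanishing Carleson measure from blocks at separated scales, with an exponent adjusted in each block to reach a prescribed size. Here the weight is the difference of two symbols. Our construction also has blocks with exponents, which we adjust so that this weight can exist for one symbol and must vanish for the other.

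Using the logarithmic integral of the difference of two symbols goes back to [1] and [14]. Estimation in slit domains, which is behind Lemma 4.4, is classical in the multiplier problem (see [8, Chapter VIII]). Symbols with many small contributions at one boundary point appear in [6] and [10].

In Section 3, we use a weight to place a composition operator on an arc. In Section 4, we construct the symbols and prove the main result.

## 2. Notation and background

We write $\mathbb D$ for the unit disk, $\mathbb T$ for the unit circle and $\mathbb H$ for the upper half-plane. The normalized measures on $\mathbb T$ and $\mathbb D$ are $m$ and $A$. A *symbol* is an analytic map $\varphi\colon\mathbb D\to\mathbb D$, and we use the same letter for its boundary values. The operators $C_\varphi f=f\circ\varphi$ act on $H^2$. The set of these operators carries the norm topology, and $\|\cdot\|_e$ is the essential norm.

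The letters $c$ and $C$ denote positive constants which may change from line to line, and $a\approx b$ means $ca\le b\le Ca$. These constants never depend on the indices $n$ and $j$.

The *Nevanlinna counting function* is
$$N_\varphi(w)=\sum_{\varphi(z)=w}\log\frac1{|z|},$$
where multiplicities are counted. We have (see [13]):
$$\|f\circ\varphi\|_2^2=|f(\varphi(0))|^2+2\int_{\mathbb D}|f'|^2N_\varphi\,dA.\tag{2.1}$$

Recall (see [5, Chapter 2]) that a bounded function $v\ge0$ on $\mathbb T$ is the modulus of a non-zero function of $H^\infty$ if and only if $\log v$ is integrable. This function can then be taken outer.

We also need the following consequence of [12, Theorem 3.5].

**Theorem 2.1 (Kellogg–Warschawski).** *Let $\Omega$ be a bounded Jordan domain with boundary of class $C^2$. Every conformal map $g$ of $\mathbb D$ onto $\Omega$ extends to a bi-Lipschitz map of $\overline{\mathbb D}$ onto $\overline\Omega$.*

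Put $\delta(z)=\operatorname{dist}(z,\partial\Omega)$. The Green function $G=\log(1/|g^{-1}|)$ and the harmonic measure $\omega$ of $\Omega$ therefore satisfy
$$G(z)\ge c\,\delta(z),\qquad \omega(z,E)\approx\int_E\frac{\delta(z)}{|z-\xi|^2}\,|d\xi|,\tag{2.2}$$
with constants depending on $g$. Moreover, if $k\not\equiv0$ is bounded and analytic in $\Omega$, then $\log|k|$ is integrable for the arc length of $\partial\Omega$.

The next lemma is the usual test on reproducing kernels (compare [2]).

**Lemma 2.2.** *Let $\varphi,\chi$ be symbols with $\|C_\varphi-C_\chi\|_e<\tau$. Then, for all small enough $h>0$ and all $\xi\in\mathbb T$:*
$$m\big(\{|\varphi-\xi|\le h\}\cap\{|\varphi-\chi|\ge h\}\big)\le36\,\tau^2h.$$

*Proof.* Let $a=(1-h)\xi$ and $f_a(z)=\sqrt{1-|a|^2}\,z/(1-\bar az)$. These unit vectors tend weakly to $0$ as $h\to0$. Hence $\|(C_\varphi-C_\chi)f_a\|_2\le\tau$ for small $h$, uniformly in $\xi$.

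On the set considered, $|1-\bar a\varphi|\le2h$ and $|1-\bar a\chi|\le3|\varphi-\chi|$. So we have there
$$|f_a\circ\varphi-f_a\circ\chi|=\frac{\sqrt{1-|a|^2}\,|\varphi-\chi|}{|1-\bar a\varphi|\,|1-\bar a\chi|}\ge\frac1{6\sqrt h}.$$
The result follows by integration. ∎

## 3. Non-isolation by a weight

When the integrability condition of Shapiro and Sundberg fails only near one point without angular derivative, a weight still produces an arc.

**Theorem 3.1.** *Let $\psi$ be a non-constant symbol and $J\ne\mathbb T$ an open arc with center $\zeta_0$. Assume that:*

- (a) $(1-r)/(1-|\psi(r\zeta_0)|)\to0$ *as* $r\to1$;
- (b) $\operatorname{ess\,sup}_{J\setminus I}|\psi|<1$ *for every smaller open arc $I$ with center $\zeta_0$*;
- (c) $\log(1-|\psi|)$ *is integrable on* $\mathbb T\setminus J$.

*Then there is $w\in H^\infty$, $w\not\equiv0$, such that the functions $\psi_t=\psi\,(1-tw)$, $0\le t\le1$, are symbols and $t\mapsto C_{\psi_t}$ is continuous. In particular, $C_\psi$ lies on a non-trivial arc.*

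The proof uses two elementary estimates.

**Lemma 3.2.** *Let $\chi,\chi'$ be symbols and $f$ a polynomial.*

1. *If $I$ is an arc with center $\zeta_0$ and $m(I)=h<1$, then*
$$\int_I|f\circ\chi|^2\,dm\le\frac{Ch}{1-|\chi((1-h)\zeta_0)|}\,\|f\|_2^2.$$
2. *If $|\chi'-\chi|\le\tau(1-|\chi|)$ almost everywhere on $E\subseteq\mathbb T$, with $\tau\le1/4$, then*
$$\int_E|f\circ\chi'-f\circ\chi|^2\,dm\le\frac{C\tau^2}{1-|\chi(0)|}\,\|f\|_2^2.$$

*Proof.* Let $U$ be the Poisson integral of $|f|^2$. Then $|f|^2\le U$ and $U(a)\le2\|f\|_2^2/(1-|a|)$. The function $U\circ\chi$ is positive, bounded and harmonic.

The Poisson kernel at $(1-h)\zeta_0$ is at least $c/h$ on $I$, which gives 1.

By Harnack's inequality, $|f|^2\le3U(a)$ on the disk with center $a$ and radius $(1-|a|)/2$. Cauchy's estimate then gives $|f\circ\chi'-f\circ\chi|^2\le C\tau^2\,U\circ\chi$ on $E$. Since $\int U\circ\chi\,dm=U(\chi(0))$, we obtain 2. ∎

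*Proof of Theorem 3.1.* By (c), there is an outer function $O$ with $|O|=1-|\psi|$ on $\mathbb T\setminus J$ and $|O|=1$ on $J$. It extends analytically, without zeros, across $J$. Let $I_0$ be the arc with center $\zeta_0$ and half the length of $J$. Runge's theorem gives a polynomial $P$ with $|PO-1|\le1/2$ on $I_0$.

Set $w=\gamma PO$. By (b), if $\gamma\in(0,1/2]$ is small enough, we have
$$|w-\gamma|\le\gamma/2\ \text{ on }I_0,\qquad|w|\le(1-|\psi|)/2\ \text{ on }\mathbb T\setminus I_0.$$
Hence $|\psi_t|\le1-t\gamma/2$ on $I_0$, and $1-|\psi_t|\ge(1-|\psi|)/2$ elsewhere. So the $\psi_t$ are symbols, and they are distinct.

For $t_0>0$, these inequalities show that $|w|/(1-|\psi_{t_0}|)$ is essentially bounded on $\mathbb T$. Part 2 of Lemma 3.2 gives the continuity at $t_0$.

For $t_0=0$, take an open arc $I\subseteq I_0$ with center $\zeta_0$ and $m(I)=h$. By (b), $|w|/(1-|\psi|)$ is essentially bounded outside $I$. We use part 2 of Lemma 3.2 outside $I$, and part 1 on $I$ for both symbols. This gives
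$$\limsup_{t\to0}\|C_{\psi_t}-C_\psi\|^2\le\frac{Ch}{1-|\psi((1-h)\zeta_0)|}.$$
By (a), the right-hand side tends to $0$ with $h$. ∎

## 4. Isolation

### 4.1. The main result

**Theorem 4.1.** *There is a symbol $\psi$ such that $C_\psi$ lies on a non-trivial arc of composition operators and such that, for every $\varepsilon>0$, there is a symbol $\varphi$ with the following properties:*

1. $C_\varphi$ *is isolated, and even* $\inf_{\chi\ne\varphi}\|C_\varphi-C_\chi\|_e>0$;
2. $\varphi(0)=\psi(0)$ *and* $N_\psi\le N_\varphi\le(1+\varepsilon)N_\psi$ *on* $\mathbb D$.

By (2.1), we then have
$$\|C_\psi f\|_2\le\|C_\varphi f\|_2\le(1+\varepsilon)\|C_\psi f\|_2\qquad\text{for all }f\in H^2.$$

**Corollary 4.2.** *No condition which depends only on $N_\varphi$ up to multiplicative constants, or only on the norms $\|C_\varphi f\|_2$ up to multiplicative constants, characterizes the isolated composition operators on $H^2$. The same holds for the operators whose component is a single point.*

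Theorem 4.1 follows from the next statement, by taking $\psi=\varphi_\emptyset$ and $\varphi=\varphi_S$ with $S=\{\nu,\nu+1,\dots\}$ and $\nu$ large.

**Theorem 4.3.** *There are symbols $\varphi_S$, indexed by the sets $S$ of positive integers and having the same value at $0$, such that:*

- (i) *if $S$ is finite, $C_{\varphi_S}$ lies on a non-trivial arc;*
- (ii) *if $\nu$ is large enough and $S\subseteq[\nu,\infty)$, then $N_{\varphi_\emptyset}\le N_{\varphi_S}\le(1+C/\nu)N_{\varphi_\emptyset}$, where $C$ does not depend on $S$ or $\nu$;*
- (iii) *if $S$ is infinite, then $\inf_{\chi\ne\varphi_S}\|C_{\varphi_S}-C_\chi\|_e>0$.*

Here is the idea. The symbols have the form $e^{i\Phi\circ g}$, where $\Phi$ is fixed and $g$ maps $\mathbb D$ onto a domain lying above a graph. The $n$-th block of $\Phi$ has $n^3$ sheets over one point. On each sheet, the graph comes very close to the real axis along a short central segment. Together these segments give a non-vanishing Carleson measure, so the difference between our symbol and a nearby one must be very small on a large part of them.

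When $n\in S$, we also lower the graph on both sides of each central segment, at a scale that changes with the sheet. We call this a *neck*. No two necks of a block lie over the same point, so one auxiliary sheet hides all of them from the counting function. However, the difference of two symbols can be reflected across a neck, and its smallness then spreads to much longer segments.

### 4.2. Construction of the symbols

**The function $\Phi$.** For an even integer $M$, let
$$T_M(s)=i\,\frac{1-q^M}{1+q^M},\qquad q=\frac{1+is}{1-is}.$$
This rational function maps $\mathbb H$ into $\mathbb H$, and $T_M(\tan\theta)=\tan M\theta$. Its poles $p$ lie in $[-M,M]$, and $T_M(s)\sim-M/s$ at infinity. Hence $T_M(s)=\sum_pa_p/(p-s)$ with $a_p>0$ and $\sum_pa_p=M$. For $|s|\ge2M$, it follows that $|T_M(s)|\le2M/|s|$ and $|T_M'(s)|\le4M/|s|^2$.

For $n\ge1$, we put
$$M_n=n^3,\qquad b_n=1+2^{-n},\qquad Y_n=\frac{2^{-n-6}}{M_n},\qquad\Phi_n(z)=Y_n\,T_{4M_n}\Big(\frac{z-b_n}{Y_n}\Big).$$
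The disks $|z-b_n|\le2^{-n-3}$ are disjoint. Outside the $n$-th one, $|\Phi_n|\le Y_n$ and $|\Phi_n'|\le1/(4n^3)$. We define
$$\Phi(z)=-\frac1z+\sum_{n\ge1}\Phi_n(z),\qquad\Theta=e^{i\Phi}.$$
The function $\Phi$ is meromorphic in $\mathbb C\setminus\{1\}$, is real on $\mathbb R$, and satisfies
$$\operatorname{Im}\Phi(z)\ge\operatorname{Im}z/|z|^2,\qquad z\in\mathbb H.\tag{4.1}$$

**The sheets.** Let $u_n=(\Phi-\Phi_n)(b_n)$, so that $|u_n|<2$. For real $x$ with $|x-b_n|\le2^{-n-3}$, we have $0<(\Phi-\Phi_n)'(x)\le2$.

Fix $j$ with $1\le j\le M_n$, and consider the interval of the points $x=b_n+Y_n\tan\theta$ with $|4M_n\theta-j\pi|<\pi/2$. There $0<\tan\theta<3$, and $\Phi$ increases from $-\infty$ to $+\infty$. Let $x_{n,j}$ be the point of this interval where $\Phi=u_n$. At this point $|\Phi_n|\le6Y_n$. Since $T_M'(s)=M(1+T_M(s)^2)/(1+s^2)$, we get
$$\Phi(x_{n,j})=u_n,\qquad\Phi'(x_{n,j})\approx M_n.$$

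On $[-1,0)$, $\Phi$ is increasing, $|\Phi(x)-1/|x||\le1/32$, and $\Phi'(x)\approx1/x^2$. So there is a unique $x_n^*\in(-1/4,0)$ with $\Phi(x_n^*)=u_n+2\pi n$. These points are distinct, they tend to $0$, and $\Phi'(x_n^*)\approx n^2$. They are the centers of the auxiliary sheets.

Choose closed disks $D_n^*$ with center $x_n^*$. Then choose closed disks $D_{n,j}$ with center $x_{n,j}$ and radius $\rho_n$, at most that of $D_n^*$. We take all these disks so small that:

- the doubled disks are disjoint, and lie in $-1/2<\operatorname{Re}z<0$ for the $D_n^*$ and in $1<\operatorname{Re}z<2$ for the $D_{n,j}$;
- on each disk, $\Phi$ is analytic and $|\Phi'-\Phi'(x_0)|\le\Phi'(x_0)/2$, where $x_0$ is the center;
- $|\Phi-u_n|\le1$ on $D_{n,j}$, and $\Phi(D_{n,j})+2\pi n\subseteq\Phi(D_n^*)$.

Then, for $z,z'\in D_{n,j}$:
$$|\Phi(z)-\Phi(z')|\approx M_n|z-z'|,\qquad\frac{\operatorname{Im}\Phi(z)}{\operatorname{Im}z}\approx M_n\quad(z\notin\mathbb R).\tag{4.2}$$
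The same estimates hold on $D_n^*$, with $n^2$ in place of $M_n$.

**The scales.** Let $K\ge12$ be an absolute constant, to be fixed in a moment. For a small $\ell_n>0$, we set
$$R_n=4^{n+2},\qquad\ell_{n,j}=\ell_n(KR_n)^{1-j},\qquad r_n=\ell_n(KR_n)^{-M_n}.$$
We define the exponent $\Lambda_n$ and the depth $\eta_n$ by
$$M_n\,r_n\,\Lambda_n=2^{-n},\qquad\eta_n=e^{-\Lambda_n}.\tag{4.3}$$
We take $\ell_n$ so small that
$$4\ell_n\le\rho_n,\qquad R_n\ell_n\le2^{-n},\qquad\eta_n\le(r_n/M_n)^4.\tag{4.4}$$
The last condition can be met because $\Lambda_n$ is proportional to $1/r_n$ when $n$ is fixed.

Consider the annuli
$$U_{n,j}=\{z:\ \ell_{n,j}/(8R_n)\le|z-x_{n,j}|\le4\ell_{n,j}\}\subseteq D_{n,j}.$$
By (4.2), we have $cM_n\ell_{n,j}/R_n\le|\Phi-u_n|\le CM_n\ell_{n,j}$ on $U_{n,j}$, with absolute constants. We can thus fix $K$ so that
$$\Phi\text{ is injective on }\textstyle\bigcup_jU_{n,j},\text{ for each }n.\tag{4.5}$$

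**The domains.** Let
$$E_n=(D_n^*\cap\mathbb R)\cup\bigcup_j\,[x_{n,j}-r_n,\,x_{n,j}+r_n],\qquad Z=\{0,1\}\cup\bigcup_nE_n.$$
The set $Z$ is compact. Put $d=0$ on $Z$. On a bounded complementary interval $(a,b)$, put $d(x)=(x-a)(b-x)/(b-a)$. On the two unbounded ones, put $d(x)=\operatorname{dist}(x,Z)$. Then $d$ lies between $\frac12\operatorname{dist}(\cdot,Z)$ and $\operatorname{dist}(\cdot,Z)$. The function $d^3$ is of class $C^2$, with $|(d^3)^{(p)}|\le Cd^{3-p}$ for $p\le2$.

Take smooth functions $0\le\beta_n\le1$, equal to $1$ within distance $r_n$ of $E_n$ and to $0$ beyond distance $2r_n$, with $\|\beta_n\|_{C^2}\le C/r_n^2$. Set
$$\kappa=d^3+\sum_n\eta_n\beta_n.$$
By (4.4), $\kappa$ is of class $C^2$. It is positive except at $0$ and $1$, and
$$\kappa=\eta_n\ \text{ on }E_n,\qquad\eta_n\le\kappa(x)\le|x-x_{n,j}|^3+\eta_n\ \text{ on }D_{n,j}\cap\mathbb R.\tag{4.6}$$
The lower bound holds because $d^3\ge r_n^3/8\ge\eta_n$ at the points of $D_{n,j}\cap\mathbb R$ where $\beta_n\ne1$.

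Next take smooth functions $0\le\sigma_{n,j}\le1$ such that:

- $\sigma_{n,j}(x)=1$ when $\ell_{n,j}/(2R_n)\le|x-x_{n,j}|\le\ell_{n,j}$;
- $\sigma_{n,j}$ is supported in $\ell_{n,j}/(4R_n)\le|x-x_{n,j}|\le2\ell_{n,j}$;
- $|\sigma_{n,j}^{(p)}(x)|\le C|x-x_{n,j}|^{-p}$ for $p\le2$.

For a set $S$ of positive integers, we open the necks of the blocks $n\in S$ by setting
$$\kappa_S=\kappa-\sum_{n\in S}\sum_{j=1}^{M_n}(\kappa-\eta_n)\,\sigma_{n,j}.$$
On the support of $\sigma_{n,j}$, we have $\kappa=d^3$. So the $n$-th block of this sum has $C^2$ norm at most $C\ell_n$, and $\kappa_S$ is of class $C^2$. Moreover $\kappa_S\le\kappa$, the function $\kappa_S$ is positive except at $0$ and $1$, and it also satisfies (4.6).

We close the graph of $\kappa_S$ over $[-1,2]$ by an arc in $\mathbb H$ that does not depend on $S$. We do it so as to obtain a bounded $C^2$ Jordan domain $\Omega_S\subseteq\mathbb H$ containing $3i$, whose intersection with the rectangle $(-1,2)\times(0,2)$ is the part of this rectangle above the graph. Note that $\Omega_\emptyset\subseteq\Omega_S$.

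Finally, let $g_S\colon\mathbb D\to\Omega_S$ be conformal with $g_S(0)=3i$, and
$$\varphi_S=\Theta\circ g_S.$$

### 4.3. Proof of (i) of Theorem 4.3

We apply Theorem 3.1 with $\zeta_0=g_S^{-1}(0)$ and an arc $J$ whose closure does not contain $g_S^{-1}(1)$.

By Theorem 2.1, $\operatorname{Im}g_S(r\zeta_0)\ge c(1-r)$ and $|g_S(r\zeta_0)|\le C(1-r)$. Then (4.1) gives $\varphi_S(r\zeta_0)\to0$, which implies (a).

By (4.1) again, $1-|\Theta(z)|\ge c\operatorname{Im}z$ on $\overline{\Omega_S}\cap\mathbb H$. This gives (b), and reduces (c) to the integrability of $\log\kappa_S$ near $1$. As $S$ is finite, $\kappa_S=\kappa$ near $1$.

On the segments $[x_{n,j}-r_n,x_{n,j}+r_n]$, the total integral of $\log(1/\kappa)$ is, by (4.3),
$$\sum_n2M_nr_n\Lambda_n=2.$$
Elsewhere $\kappa\ge d^3$, and a complementary interval of length $t$ contributes at most $Ct\log(e/t)$. The $M_n$ complementary intervals immediately to the left of the segments of the $n$-th block have total length at most $2^{1-n}$. By concavity, they contribute at most $C2^{-n}\log(2^nM_n)$, which is summable. Hence (c) holds. ∎

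### 4.4. Proof of (ii) of Theorem 4.3

Write $\Omega=\Omega_\emptyset$, $G_S=\log(1/|g_S^{-1}|)$ and $G=G_\emptyset$. The constants in this proof may depend on $\Omega$, but not on $S$. We have
$$N_{\varphi_S}(w)=\sum_{z\in\Omega_S,\ \Theta(z)=w}G_S(z).$$
Since $G\le G_S$ on $\Omega$, the first inequality is clear. Comparing with the Green function of $\mathbb H$, we also have
$$G_S(z)\le C\operatorname{Im}z\qquad\text{when }\operatorname{Im}z\le1.\tag{4.7}$$

Let $V$ be the union of the $U_{n,j}$ with $n\in S$. It contains $\Omega_S\setminus\Omega$. We treat separately the points outside $V$ and those in $V$.

*Points outside $V$.* Let $\Gamma_{n,j}$ be the part of the graph of $\kappa$ above the support of $\sigma_{n,j}$. The function $G_S-G$ is harmonic in $\Omega$ and continuous on $\overline\Omega$. It vanishes on $\partial\Omega$, except on the $\Gamma_{n,j}$ with $n\in S$. On $\Gamma_{n,j}$, it is at most $C\ell_{n,j}^3$, by (4.6) and (4.7).

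The set $\Gamma_{n,j}$ has length at most $C\ell_{n,j}$, and its distance to the complement of $U_{n,j}$ is at least $\ell_{n,j}/(8R_n)$. So, for $z\in\Omega\setminus V$, (2.2) and (4.4) give
$$G_S(z)-G(z)\le C\,\delta(z)\sum_{n\in S}\sum_jR_n^2\ell_{n,j}^2\le C\,4^{-\nu}G(z).\tag{4.8}$$

*Points of $V$.* Let $z\in\Omega_S\cap U_{n,j}$, with $n\in S$. Let $z^*$ be the point of $D_n^*$ such that $\Phi(z^*)=\Phi(z)+2\pi n$. Then $\Theta(z^*)=\Theta(z)$ and, by (4.2) and (4.6),
$$\operatorname{Im}z^*\approx\frac{M_n}{n^2}\operatorname{Im}z=n\operatorname{Im}z\ge n\,\eta_n.$$
If $\nu$ is large, we get $\operatorname{Im}z^*\ge2\eta_n=2\kappa(\operatorname{Re}z^*)$. Hence $z^*\in\Omega$ and, since $\kappa$ is Lipschitz on $[-1,2]$, $\delta(z^*)\ge c\operatorname{Im}z^*$. With (2.2) and (4.7), this yields
$$G_S(z)\le\frac C\nu\,G(z^*).\tag{4.9}$$

The map $z\mapsto z^*$ is injective, by (4.5) and because the disks $D_n^*$ are disjoint. Also, $\Theta'$ does not vanish on $V$. Summing (4.8) and (4.9) over the solutions of $\Theta(z)=w$, we obtain
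$$N_{\varphi_S}(w)\le(1+C4^{-\nu}+C/\nu)\,N_{\varphi_\emptyset}(w).\qquad∎$$

### 4.5. Proof of (iii) of Theorem 4.3

We begin with the lemma that describes the effect of a neck. Without the sign condition, the exponent in its conclusion would only be of order $\lambda/R$.

**Lemma 4.4.** *Let $R\ge64$ and*
$$A^+=\{s\in\mathbb H:\ 1/R<|s|<1\},\qquad\Delta=\{s:\ |s-4i/R|<1/R\}.$$
*Let $f$ be analytic in $A^+$, with $|f|\le1$. Assume that $\operatorname{Re}f\ge0$ on $A^+\cap\{\operatorname{Im}s<t_0\}$ for some $t_0>0$, and that $|f|\le e^{-\lambda}$ on $\Delta$, where $\lambda\ge0$. Then the boundary values of $f$ satisfy*
$$\int_{1/8}^{1/4}|f(x)|^{1/2}\,dx\le C\sqrt R\,\exp\Big(-\frac{c\,\lambda}{\log R}\Big),$$
*where $C$ and $c\le1/2$ are absolute constants.*

*Proof.* We may assume that $f$ is not constant, so that $\operatorname{Re}f>0$ for $\operatorname{Im}s<t_0$. Take $0<t<\min(t_0,1/(2R))$ and put $f_t(s)=f(s+it)$. This function is analytic near the closed upper half of the annulus $3/(2R)\le|s|\le3/4$. Its real part is positive on the real part $\Sigma$ of this annulus. Moreover $|f_t|\le e^{-\lambda}$ on the disk $\Delta'=\{|s-4i/R|\le1/(2R)\}$.

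We first divide out the argument, as in the theory of positive functions in $H^p$ (see [7]). Choose a smooth compactly supported function $v\colon\mathbb R\to(-\pi/2,\pi/2)$ equal to $\arg f_t$ on $\Sigma$. Let $H=e^L$, where $L$ is analytic in $\mathbb H$ and continuous up to $\mathbb R$, $\operatorname{Im}L$ is the Poisson integral of $v$, and $\operatorname{Re}L(i)=0$.

Both $H$ and $1/H$ have positive real part, and modulus $1$ at $i$. The Schwarz lemma gives
$$|H(s)|^{\pm1}\le C/\operatorname{Im}s\qquad\text{for }s\in\mathbb H,\ |s|\le1.$$
Also $|H|^{1/2}\le\sqrt2\operatorname{Re}H^{1/2}$, and the right-hand side is positive and harmonic. Therefore
$$\int_{-1}^1|H(x)|^{1/2}\,dx\le C.\tag{4.10}$$

The function $F=f_t/H$ is real on $\Sigma$. By reflection, it extends analytically to the whole annulus $3/(2R)<|s|<3/4$, and $|F(s)|\le C/|\operatorname{Im}s|$ there. Averaging the subharmonic function $|F|^{1/2}$ over disks of radius $1/(2R)$, we get
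$$|F|\le CR\ \text{ on }A'=\{2/R\le|s|\le1/2\}.$$
We also have $|F|\le CRe^{-\lambda}$ on $\Delta'$.

Let $\omega(s)$ be the harmonic measure of $\partial\Delta'$ in the interior of $A'\setminus\Delta'$. The shape of $\{2/R<|s|<16/R\}\setminus\Delta'$ does not depend on $R$. Hence $\omega\ge c_0$ on the circle $|s|=8/R$, for an absolute constant $c_0>0$. By the maximum principle,
$$\omega(s)\ge c_0\,\frac{\log(1/(2|s|))}{\log(R/16)}\qquad\text{for }8/R\le|s|\le1/2.$$
So $\omega\ge c/\log R$ on $[1/8,1/4]$. The two-constants theorem gives $|F|\le CR\exp(-c\lambda/\log R)$ on this segment. With (4.10), we obtain the required estimate for $f_t=FH$, and we let $t\to0$. ∎

We can now prove (iii). Fix an infinite set $S$; constants may now depend on $S$. Let $\chi$ be a symbol with $\|C_{\varphi_S}-C_\chi\|_e<\tau$, where $\tau>0$ will be chosen independently of $\chi$. Put
$$k=(\chi-\varphi_S)\circ g_S^{-1}.$$
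This function is analytic in $\Omega_S$, and
$$|k|\le2,\qquad|\Theta+k|\le1.\tag{4.11}$$
We have to show that $k\equiv0$.

Take a large $n\in S$. We drop the index $n$ from $M_n$, $R_n$, $r_n$, $\Lambda_n$, $\eta_n$, $x_{n,j}$ and $\ell_{n,j}$.

*Step 1: $k$ is small on half of the central segments.* The $M$ segments $[x_j-r,x_j+r]+i\eta$ lie in $\partial\Omega_S$ and have total length $2Mr$. By (4.2), their images under $\Theta$ lie within distance $CM\eta$ of one arc of $\mathbb T$ of length $CMr$. These images are thus covered by at most $Cr/\eta$ disks centered on $\mathbb T$, of radius $h\approx M\eta$.

By Lemma 2.2 and Theorem 2.1, the part of these segments where $|k|\ge h$ has length at most
$$C\tau^2h\,r/\eta\le C\tau^2Mr.$$
We fix $\tau$ so that this is at most $Mr$. By (4.4), $h\le\eta^{1/2}$ when $n$ is large. So the $j$-th segment contains a measurable set $W_j$, with length $|W_j|$, such that
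$$|k|\le e^{-\Lambda/2}\ \text{ on }W_j,\qquad\sum_j|W_j|\ge Mr.\tag{4.12}$$

*Step 2: $k$ is small at the bottom of the necks.* On the $j$-th sheet, we use the coordinate $s$ defined by
$$z=x_j+i\eta+\ell_js.$$
When $1/(2R)\le|\operatorname{Re}s|\le1$, we have $\kappa_S(\operatorname{Re}z)=\eta$. When $|\operatorname{Re}s|\le1$, we have $\kappa_S(\operatorname{Re}z)\le2\ell_j^3\le\ell_j/(2R)$. Hence $z\in\Omega_S\cap D_{n,j}$ for all $s\in A^+$.

For $s\in\Delta$, the distance from $z$ to $\partial\Omega_S$ is at least $\ell_j/R$. The distance from $z$ to any point of $W_j$ is at most $C\ell_j/R$. By (2.2), we get $\omega(z,W_j)\ge c|W_j|R/\ell_j$. The two-constants theorem and (4.12) give
$$|k(z)|\le2e^{-\lambda_j}\ \text{ for }s\in\Delta,\qquad\text{where }\lambda_j=\frac{c\,\Lambda\,|W_j|\,R}{\ell_j}\le\frac\Lambda2.\tag{4.13}$$

*Step 3: reflection.* For $s\in A^+$, we have $|\Theta(z)|\ge1/e$. If in addition $\operatorname{Im}z\le2\eta$, then (4.2) and (4.4) give, for large $n$,
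$$1/|\Theta(z)|\le e^{CM\eta}\le1+\eta^{1/2}.$$
By (4.11), it follows that $\operatorname{Re}(k/\Theta)\le\eta^{1/2}$ at these points.

Consequently, the function
$$f(s)=\frac17\Big(\eta^{1/2}-\frac{k(z)}{\Theta(z)}\Big)$$
satisfies the assumptions of Lemma 4.4, with $t_0=\eta/\ell_j$ and, by (4.13), $\lambda=\lambda_j$. Since $|k|\le7|f|+\eta^{1/2}$ and $\eta^{1/2}\le e^{-\lambda_j}$, we obtain
$$\int_{1/8}^{1/4}|k(x_j+i\eta+\ell_jx)|^{1/2}\,dx\le C\sqrt R\,\exp\Big(-\frac{c\,\lambda_j}{\log R}\Big).$$
Let $J_j=x_j+i\eta+\ell_j[1/8,1/4]$. This segment lies in $\partial\Omega_S$, and Jensen's inequality gives
$$\int_{J_j}\log|k|\,|d\xi|\le C\ell_j\log R-\frac{c\,R}{\log R}\,\Lambda\,|W_j|.$$

*Step 4: summation.* The segments $J_j$ are disjoint, and $\sum_j\ell_j\log R\le C$ by (4.4). Using (4.12) and (4.3), we get
$$\int_{\bigcup_jJ_j}\log|k|\,|d\xi|\le C-\frac{c\,R_n}{\log R_n}\,M_nr_n\Lambda_n\le C-c\,\frac{2^n}{n}.$$
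This holds for all large $n\in S$. Since $S$ is infinite, $\log|k|$ is not integrable on $\partial\Omega_S$. Hence $k\equiv0$, that is, $\chi=\varphi_S$. This proves (iii), and completes the proof of Theorems 4.3 and 4.1. ∎

**Remark 1.** The two symbols of Theorem 4.1 are related by $\psi=\varphi\circ(g_S^{-1}\circ g_\emptyset)$, and the map $g_S^{-1}\circ g_\emptyset$ is univalent and bi-Lipschitz. Both symbols extend continuously to $\overline{\mathbb D}$ minus two points of $\mathbb T$, with modulus less than $1$ there.

**Remark 2.** The counting function adds the contributions of all the sheets over a point. It does not record whether a neck lies on the sheet of a central segment or on the auxiliary sheet, and this information decides isolation in our family. We do not know whether Theorem 4.1 holds with $N_\varphi=N_\psi$.
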